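\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\red}{\mathrm{red}}

\title[Two higher Chow groups by rigidity]
{A rigidity proof of the Kondo--Yasuda theorem
on two higher Chow groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kondo and Yasuda determined $\CH_{-1}(X,1)$ and $\CH_{-2}(X,3)$ for all
separated schemes $X$ of finite type over a finite field. We give a
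short proof of their theorem, based on the surjectivity of a twisted
Lang isogeny of the Jacobian of a curve.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Let $k$ be a finite field, of order $q$ and characteristic $p$. For a
separated $k$-scheme $X$ of finite type, let $z_j(X,\bullet)$ be
Bloch's cycle complex \cite{Bloch}, indexed by dimension. Thus
$z_j(X,m)$ is free on the integral closed subschemes of
$X\times\Delta^m$ of dimension $j+m$ which meet every face
$X\times\Delta^s$ in dimension at most $j+s$. Its homology groups are
the higher Chow groups $\CH_j(X,m)$. We write
$H^\BM_i(X,\Z(j))=\CH_j(X,i-2j)$, and $\cO(X)$ for the ring of global
functions on $X$.

We give a new proof of the following result.

\begin{thm}[{Kondo--Yasuda \cite[Theorem 1.1]{KY}}]\label{thm:main}
Let $j\in\{-1,-2\}$, and let $X$ be a connected separated $k$-scheme
of finite type.
\begin{enumerate}
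\item If $X$ is not proper, then $H^\BM_{-1}(X,\Z(j))=0$.
\item If $X$ is proper, then the pushforward
\[
\alpha_X: H^\BM_{-1}(X,\Z(j))\to H^\BM_{-1}(\Spec\cO(X),\Z(j))
\]
is bijective.
\end{enumerate}
\end{thm}

For smooth projective $X$ and $j=-1$ this is due to Akhtar
\cite[Theorem 3.1]{Akhtar}. Kondo and Yasuda first treat smooth affine
curves, using Harder's theorem, the comparison with \'etale cohomology
(Geisser--Levine, Rost--Voevodsky) and weights. They then argue by
induction on the dimension and on the number of components, with
separate steps for affine, non-proper, normal proper and non-normal
proper schemes. These steps use Goodman's connectedness theorem, the
Chebotarev density theorem and a descent along the normalization.
Kohrita \cite{Kohrita} takes Theorem~\ref{thm:main} as an input and
deduces an analogue for motivic homology, assuming resolution of
singularities. For smooth proper geometrically irreducible $X$,
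Hiranouchi and Sugiyama \cite[Theorem 1.3]{HS} use \'etale cohomology
to compute $H^\BM_{-1}(X,\Z(j))$ for every $j\le-1$, up to a uniquely
divisible summand.

Our proof treats all $X$ at once. Put $n=-j$. We attach to each
geometric point $x$ of $X$ a class $\theta(x)$ in
$H^\BM_{-1}(X,\Z(j))$. These classes generate the group, and they
satisfy
\[
\theta(x)=q^n\theta(Fx),
\]
where $F$ is the Frobenius. Along a curve, $\theta$ gives a
homomorphism from the Jacobian. By the displayed relation this
homomorphism kills the image of an isogeny, so it is zero. Hence
$\theta$ is constant on each geometric connected component, and it is
zero if a point can be moved to infinity. Both parts of the theorem
follow directly.

None of the tools of \cite{KY} listed above is used, nor is any lemma
of that paper. Besides formal properties of higher Chow groups, we
quote two computations for fields. One is the value of the target of
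$\alpha_X$, which is a $K$-group of a finite field. The other, needed
only for $j=-2$, is the theorem of Bass and Tate that $K_3^M$ of a
global function field is zero. From geometry we use Jacobians, Chow's
lemma, and the fact that two points of a projective variety over an
algebraically closed field lie on an irreducible curve.

The method has classical models. Proving that a function is constant
by factoring it through a Jacobian is the idea of Suslin's rigidity
theorem \cite{Suslin}. Where Suslin uses multiplication by an integer,
we use a twist of Lang's isogeny \cite{Lang}. For $n=1$ this twist
occurs in Tate's work on $K_2$ of global function fields \cite{Tate},
and our Lemma~\ref{lem:curve} is then closely related to Kahn's
vanishing theorem for groups attached to semi-abelian varieties over a
finite field \cite{Kahn}. Kohrita \cite[Lemma 2.5]{Kohrita} applies
the Bass--Tate theorem at generic points in the same way as we do.

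Section~\ref{sec:points} collects the facts about fields, and
Section~\ref{sec:proof} contains the proof. Section~\ref{sec:weights},
which is not needed for Theorem~\ref{thm:main}, records what the
argument gives for $j\le-3$.

\section{Higher Chow groups of points}\label{sec:points}
In this section and the next we fix $n\in\{1,2\}$. For a separated
$k$-scheme $X$ of finite type, we put
\[
A(X)=H^\BM_{-1}(X,\Z(-n))=\CH_{-n}(X,2n-1).
\]
If $X$ has pure dimension $d$, this is $\CH^{n+d}(X,2n-1)$. For a
finite extension $E$ of $k$ we write $A(E)=A(\Spec E)$. We use the
following standard properties.
\begin{enumerate}
\item[(a)] The group $A(X)$ is covariant for proper morphisms and
contravariant for \'etale morphisms, and the two are compatible in
cartesian squares \cite[\S1]{Bloch}. By definition, $A(X_\red)=A(X)$.
\item[(b)] For $Y\subset X$ closed, the sequence
$A(Y)\to A(X)\to A(X\setminus Y)$ is exact (\cite{Bloch2},
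\cite[Theorem 1.7]{Levine}).
\item[(c)] If $X$ is integral of dimension $d$ with function field
$K$, then $\varinjlim_U A(U)=\CH^{n+d}(K,2n-1)$, where $U$ runs over
the non-empty open subsets of $X$. (This holds already for the cycle
complexes.)
\item[(d)] If $U$ is a smooth curve over a finite extension $E$ of
$k$, the product \cite[\S5]{Bloch} is a bilinear map
$\CH^1(U)\times A(E)\to A(U)$ such that $[u]\cdot a=u_*a$ for every
rational point $u:\Spec E\to U$.
\end{enumerate}

Fix an algebraic closure $\kbar$ of $k$. Let $\sigma$ denote the
automorphism $c\mapsto c^q$ of $\kbar$, or of a finite extension
of $k$.

\begin{lem}\label{lem:finite}
Let $E\subset E'$ be finite extensions of $k$.
\begin{enumerate}
\item The group $A(E)$ is cyclic of order $|E|^n-1$, and
$(\Spec\sigma)^*$ acts on it as multiplication by $q^n$.
\item The pushforward $A(E')\to A(E)$ is surjective.
\end{enumerate}
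\end{lem}
\begin{proof}
Quillen proved (1) for the group $K_{2n-1}(E)$
(\cite[\S12, Theorem 8]{Quillen}), and this group is naturally
isomorphic to $A(E)=\CH^n(E,2n-1)$. Indeed, for $n=1$ both are
$E^\times$ (\cite[Theorem 6.1]{Bloch}). For $n=2$, the motivic
spectral sequence gives a natural exact sequence
\[
K_3^M(E)\to K_3(E)\to \CH^2(E,3)\to 0
\]
(\cite{FS}; see \cite[Chapter VI, \S4]{Weibel}), whose first term is
zero because $E$ is finite.

To prove (2), let $g:\Spec E'\to\Spec E$ be the projection, and put
$Q=|E|^n$ and $s=[E':E]$. By (a) and (1), we have
\[
g^*g_*=\sum_{\tau\in\Gal(E'/E)}(\Spec\tau)^*=1+Q+\dots+Q^{s-1}
\]
on $A(E')\cong\Z/(Q^s-1)$. The image of this map has $Q-1=|A(E)|$
elements, so $g_*$ is onto.
\end{proof}

\begin{lem}\label{lem:generation}
The group $A(X)$ is generated by the images of the groups
$A(\kappa(x))$, where $x$ runs over the closed points of $X$.
\end{lem}
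\begin{proof}
For a finitely generated extension $K$ of $k$ of transcendence degree
$d\ge1$, we have
\begin{equation}\label{eq:generic}
\CH^{n+d}(K,2n-1)=0.
\end{equation}
If $d\ge n$, this is because $\Delta_K^{2n-1}$ has no points of
codimension $n+d$. The only other case is $(n,d)=(2,1)$. Then the
group is $\CH^3(K,3)\cong K_3^M(K)$ (\cite{NS}, \cite{Totaro}), and
$K_3^M$ of a global field of positive characteristic is zero
(\cite[Chapter II, Theorem 2.1(3)]{BT}).

Given $a\in A(X)$, take a minimal reduced closed subscheme
$Y\subset X$ such that $a$ is the image of some $b\in A(Y)$. Suppose
that $Y$ has an irreducible component of positive dimension. By (c)
and \eqref{eq:generic}, $b$ vanishes on an open neighborhood of its
generic point. By (b), this contradicts the minimality of $Y$. Hence
$Y$ is a finite set of closed points.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
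Let $X$ be a separated $k$-scheme of finite type, and put
$\Xbar=X\otimes_k\kbar$. We identify $X(\kbar)$ with the set of closed
points of $\Xbar$. The Frobenius permutes this set by
$Fx=x\circ\Spec\sigma$. In this section, $E$ and $E'$ denote finite
extensions of $k$ inside $\kbar$.

By Lemma~\ref{lem:finite}, the pushforwards $A(E')\to A(E)$ send
generators to generators. A filtered inverse limit of non-empty finite
sets is non-empty. We can therefore fix generators $t_E\in A(E)$ such
that $t_{E'}$ is sent to $t_E$ whenever $E\subset E'$.

Each $x\in X(\kbar)$ comes from a $k$-morphism $x_E:\Spec E\to X$ for
some $E$, and $x_E$ is finite. We define
\[
\theta:X(\kbar)\to A(X),\qquad \theta(x)=(x_E)_*\,t_E.
\]
By the choice of the $t_E$, this does not depend on $E$.

\begin{lem}\label{lem:theta}
The values of $\theta$ generate $A(X)$, and for every
$x\in X(\kbar)$ we have
\begin{equation}\label{eq:frob}
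\theta(x)=q^n\,\theta(Fx).
\end{equation}
\end{lem}
\begin{proof}
If $x$ lies over the closed point $x_0$ of $X$, we may take
$E\cong\kappa(x_0)$, so $\theta(x)$ generates the image of
$A(\kappa(x_0))$. The first claim thus follows from
Lemma~\ref{lem:generation}. Since $\Spec\sigma$ is an automorphism of
$\Spec E$, Lemma~\ref{lem:finite}(1) gives
\[
q^n\theta(Fx)=(x_E)_*(\Spec\sigma)_*(\Spec\sigma)^*\,t_E
=(x_E)_*\,t_E=\theta(x).
\qedhere
\]
\end{proof}

The next lemma is the main step.

\begin{lem}\label{lem:curve}
Let $C$ be a connected smooth projective curve over $\kbar$, let
$U\subset C$ be open, and let $f:U\to\Xbar$ be a proper
$\kbar$-morphism. Then the function $\lambda:C(\kbar)\to A(X)$ which
equals $\theta\circ f$ on $U(\kbar)$ and $0$ elsewhere is constant.
\end{lem}
\begin{proof}
We may assume that $U$ is non-empty. Extend $\lambda$ linearly to the
divisors on $C$. We must show that it kills the divisors of degree
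zero. Choose a finite extension $k'\subset\kbar$ of $k$, say of degree
$m$, over which the data descend to a smooth projective curve $C_0$,
an open subscheme $U_0$, and a proper morphism
$U_0\to X\otimes_kk'$.

First let $D=\sum_u c_u[u]$ be the divisor of a rational function
$h$. Take $E\supset k'$ over which $h$ and all points in the support
of $D$ are defined. Put $U_E=U_0\otimes_{k'}E$, and let $g:U_E\to X$
be the induced morphism, which is proper. By (d),
\[
\lambda(D)=\sum_{u\in U(\kbar)}c_u\,g_*u_*t_E
=g_*\bigl([\mathrm{div}(h)|_{U_E}]\cdot t_E\bigr)=0.
\]
Thus $\lambda$ induces a homomorphism
$\overline\lambda:J(\kbar)=\Pic^0(C)\to A(X)$, where $J$ is the
Jacobian of $C_0$.

The action of $\sigma^m\in\Gal(\kbar/k')$ on $C(\kbar)$ preserves
$U(\kbar)$ and its complement, and $f(\sigma^mu)=F^mf(u)$ for
$u\in U(\kbar)$. Hence \eqref{eq:frob} gives
$\lambda(u)=q^{mn}\lambda(\sigma^mu)$ for all $u\in C(\kbar)$. On
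$J(\kbar)$, the element $\sigma^m$ acts as the Frobenius endomorphism
$\pi$ of $J$ over $k'$. Therefore
\[
\overline\lambda\circ(1-q^{mn}\pi)=0 .
\]
The differential of $\pi$ is zero, so that of $1-q^{mn}\pi$ is the
identity. This endomorphism of the abelian variety $J$ thus has finite
kernel, and is surjective on $J(\kbar)$. Hence $\overline\lambda=0$.
\end{proof}

\begin{lem}\label{lem:constant}
The function $\theta$ is constant on each connected component of
$\Xbar$. If $X$ is not proper, then $\theta(x)=0$ for some
$x\in X(\kbar)$.
\end{lem}
\begin{proof}
Let $V$ be an irreducible component of $\Xbar$, with its reduced
structure. By Chow's lemma \cite[\S5.6]{EGA2}, there are an integral
projective $\kbar$-scheme $P$, a dense open subscheme $W\subset P$,
and a proper surjective morphism $\rho:W\to V$. Let
$\mu:P(\kbar)\to A(X)$ equal $\theta\circ\rho$ on $W(\kbar)$ and $0$
elsewhere.

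Any two distinct points of $P(\kbar)$ lie on an integral closed curve
in $P$ (\cite[\S6, Lemma, p.~56]{Mumford}). Let $\nu:C\to P$ be the
normalization of such a curve, and put $U=\nu^{-1}(W)$. The composite
$U\to W\to V\to\Xbar$ is proper, so $\mu\circ\nu$ is constant by
Lemma~\ref{lem:curve}. Hence $\mu$ is constant. It follows that
$\theta$ is constant on $V(\kbar)$, and that it is zero there if
$W\ne P$.

Two irreducible components in the same connected component of $\Xbar$
are joined by a chain of irreducible components, each meeting the
next. This gives the first claim. If $X$ is not proper, then neither
is $\Xbar$, so some $V$ is not proper. For this $V$ we have $W\neq P$,
since $\rho$ is surjective and $V$ is separated. This gives the second
claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $n=-j$, and let $r$ be the number of connected components of
$\Xbar$. The Frobenius permutes them in a single cycle, because the
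union of an orbit descends to an open and closed subset of the
connected scheme $X$.

Let $x$ be any point of $X(\kbar)$. For $y\in X(\kbar)$, choose
$i\ge0$ such that $F^iy$ lies in the component of $x$. By
\eqref{eq:frob} and Lemma~\ref{lem:constant},
\[
\theta(y)=q^{ni}\theta(F^iy)=q^{ni}\theta(x).
\]
So by Lemma~\ref{lem:theta}, the single element $\theta(x)$ generates
$A(X)$. Taking $y=x$ and $i=r$, we also get $(q^{nr}-1)\theta(x)=0$.

If $X$ is not proper, Lemma~\ref{lem:constant} lets us choose $x$ with
$\theta(x)=0$. This proves (1).

If $X$ is proper, then $\cO(X)$ is a finite local $k$-algebra. Its
residue field $L$ has degree $r$ over $k$, since
$\cO(\Xbar)=\cO(X)\otimes_k\kbar$. Hence $A(\Spec\cO(X))=A(L)$ has
order $q^{nr}-1$ by Lemma~\ref{lem:finite}(1). The composite
$\alpha_X\circ(x_E)_*$ is the pushforward along a morphism
$\Spec E\to\Spec L$, so $\alpha_X$ is surjective by
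Lemma~\ref{lem:finite}(2). As $A(X)$ has at most $q^{nr}-1$ elements,
$\alpha_X$ is bijective. This proves (2).
\end{proof}

\section{In other weights}\label{sec:weights}
Now let $n\ge1$ be arbitrary. Define $A(X)$ as before, and let
$A_0(X)$ be the subgroup generated by the images of the groups
$A(\kappa(x))$ for the closed points $x$ of $X$.

\begin{prop}\label{prop:weights}
Let $X$ be a connected separated $k$-scheme of finite type. If $X$ is
not proper, then $A_0(X)=0$. If $X$ is proper, then $\alpha_X$ maps
$A_0(X)$ isomorphically onto $A(\Spec\cO(X))$.

Moreover, the assertions of Theorem~\ref{thm:main} hold for $j=-n$ and
all such $X$ if and only if \eqref{eq:generic} holds for all finitely
generated $K/k$ of transcendence degree $d\ge 1$.
\end{prop}
\begin{proof}
For a finite extension $E$ of $k$, the cycle map gives a natural
isomorphism
\[
A(E)\cong\bigoplus_{\ell\ne p}
H^0_{\mathrm{et}}(\Spec E,\Q_\ell/\Z_\ell(n)).
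\]
(See the proof of \cite[Lemma 2.1]{Kohrita}. Here the theorems of
Geisser--Levine and Rost--Voevodsky are used.) So
Lemma~\ref{lem:finite}(1) holds for every $n$, and with it
Lemma~\ref{lem:finite}(2). The only other use of $n\le2$ in
Section~\ref{sec:proof} is the equality $A_0(X)=A(X)$ of
Lemma~\ref{lem:generation}. In general the values of $\theta$ generate
$A_0(X)$, and the same argument proves the assertions about $A_0(X)$.

If \eqref{eq:generic} holds for all $K$, the proof of
Lemma~\ref{lem:generation} gives $A_0(X)=A(X)$, and the theorem
follows. Conversely, the theorem implies that $A(U)=0$ for every
integral affine $U$ of positive dimension, and then (c) gives
\eqref{eq:generic}.
\end{proof}

Kondo and Yasuda show that Parshin's conjecture implies
\eqref{eq:generic} for every $n$ (\cite[Lemma 4.2]{KY}). By
Proposition~\ref{prop:weights}, this vanishing for fields is exactly
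what is needed to extend Theorem~\ref{thm:main} to $j\le-3$.

\begin{thebibliography}{99}
\bibitem{Akhtar} R.~Akhtar,
\emph{Zero-cycles on varieties over finite fields},
Comm. Algebra \textbf{32} (2004), 279--294.

\bibitem{BT} H.~Bass and J.~Tate,
\emph{The Milnor ring of a global field},
Algebraic $K$-theory II, Lecture Notes in Math. \textbf{342},
Springer, 1973, 349--446.

\bibitem{Bloch} S.~Bloch,
\emph{Algebraic cycles and higher $K$-theory},
Adv. Math. \textbf{61} (1986), 267--304.

\bibitem{Bloch2} S.~Bloch,
\emph{The moving lemma for higher Chow groups},
J. Algebraic Geom. \textbf{3} (1994), 537--568.

\bibitem{FS} E.~M.~Friedlander and A.~Suslin,
\emph{The spectral sequence relating algebraic $K$-theory to motivic
cohomology},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{35} (2002), 773--875.

\bibitem{EGA2} A.~Grothendieck,
\emph{\'El\'ements de g\'eom\'etrie alg\'ebrique II},
Publ. Math. IH\'ES \textbf{8} (1961).

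\bibitem{HS} T.~Hiranouchi and R.~Sugiyama,
\emph{Divisibility and torsion in higher Chow groups over arithmetic
fields}, preprint (2026), arXiv:2609.11178.

\bibitem{Kahn} B.~Kahn,
\emph{Nullit\'e de certains groupes attach\'es aux vari\'et\'es
semi-ab\'eliennes sur un corps fini; application},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{314} (1992), 1039--1042.

\bibitem{Kohrita} T.~Kohrita,
\emph{On some negative motivic homology groups},
Ann. $K$-Theory \textbf{1} (2016), 19--41; arXiv:1308.0935.

\bibitem{KY} S.~Kondo and S.~Yasuda,
\emph{On two higher Chow groups of schemes over a finite field},
Doc. Math. \textbf{20} (2015), 737--752; arXiv:1306.1607.

\bibitem{Lang} S.~Lang,
\emph{Algebraic groups over finite fields},
Amer. J. Math. \textbf{78} (1956), 555--563.

\bibitem{Levine} M.~Levine,
\emph{Techniques of localization in the theory of algebraic cycles},
J. Algebraic Geom. \textbf{10} (2001), 299--363.

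\bibitem{Mumford} D.~Mumford,
\emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem{NS} Yu.~P.~Nesterenko and A.~A.~Suslin,
\emph{Homology of the general linear group over a local ring, and
Milnor's $K$-theory},
Math. USSR-Izv. \textbf{34} (1990), 121--145.

\bibitem{Quillen} D.~Quillen,
\emph{On the cohomology and $K$-theory of the general linear groups
over a finite field},
Ann. of Math. (2) \textbf{96} (1972), 552--586.

\bibitem{Suslin} A.~Suslin,
\emph{On the $K$-theory of algebraically closed fields},
Invent. Math. \textbf{73} (1983), 241--245.

\bibitem{Tate} J.~Tate,
\emph{Symbols in arithmetic},
Actes du Congr\`es International des Math\'ematiciens (Nice, 1970),
Tome 1, Gauthier-Villars, 1971, 201--211.

\bibitem{Totaro} B.~Totaro,
\emph{Milnor $K$-theory is the simplest part of algebraic $K$-theory},
$K$-Theory \textbf{6} (1992), 177--189.

\bibitem{Weibel} C.~A.~Weibel,
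\emph{The $K$-book: an introduction to algebraic $K$-theory},
Grad. Stud. Math. \textbf{145}, Amer. Math. Soc., 2013.
\end{thebibliography}

\end{document}
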